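# Schauder estimates beyond Dini mean oscillation for degenerate or singular elliptic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Jeon and Vita proved boundary $C^k$ estimates for the conormal problem $\operatorname{div}(x_n^\alpha(A\nabla u+g))=0$ under a Dini mean oscillation condition. Dong and Jeon weakened this to partial Dini mean oscillation. We prove these estimates under a strictly weaker hypothesis, in which the Dini condition is imposed only on an oscillation measured in a negative norm. The ordinary mean oscillation need only be square-Dini when $k=1$, and needs no rate when $k\ge2$. The new condition is inherited by the solution. Explicit counterexamples show that both parts of the condition for $k=1$ are optimal.

## 1. Introduction

Write $x=(y,t)\in\mathbb R^{n-1}\times(0,\infty)$, $n\ge2$. For $z=(y_z,t_z)$ with $t_z\ge0$, define the *cube* $Q_r(z)=\{x:|x-z|_\infty<r,\ t>0\}$, and let $Q_r=Q_r(0)$. We study
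$$\operatorname{div}\big(w(t)(A\nabla u+g)\big)=0,\qquad w\,(A\nabla u+g)_n=0\ \text{ on }\{t=0\}.\tag{1.1}$$
Here $u$ takes values in $\mathbb R^m$, $g$ is bounded, and $A(x)$ is a linear map of $\mathbb R^{m\times n}$, measurable in $x$ and not necessarily symmetric. The weight $w>0$ is locally Lipschitz on $(0,\infty)$, with $w(1)=1$. For some $\lambda\in(0,1)$,
$$A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A|\le\lambda^{-1},\qquad \lambda-1\le tw'(t)/w(t)\le\lambda^{-1}.\tag{1.2}$$
The main example is $w=t^\alpha$ with $\alpha>-1$.

Let $d\mu=w\,dx$, let $\langle f\rangle_Q$ be the $\mu$-average over $Q$, and put $\|f\|_Q=\langle|f|^2\rangle_Q^{1/2}$. Let $H^1(Q)$ be the completion of the Lipschitz functions in the weighted Sobolev norm. Let $H^1_\circ(Q)$ be the closure of those vanishing near all faces of $Q$ not contained in $\{t=0\}$. A *solution in $Q$* is a function $u\in H^1(Q)$ with $\int(A\nabla u+g)\cdot\nabla\varphi\,d\mu=0$ for all $\varphi\in H^1_\circ(Q)$.

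### Known results

For $w=1$, Dong and Kim [DK] proved interior $C^1$ regularity when $A$ and $g$ have Dini mean oscillation (DMO). The conormal problem was treated in [DLK]. For $w=t^\alpha$, the Hölder theory is in [STV, TTV].

The main theorem of Dong, Jeon and Vita [DJV, Theorem 1.4] concerns scalar equations with $w=t^\alpha$. It gives $u\in C^k$ up to $\{t=0\}$ if $A,g\in C^{k-1}$ and $D_y^{k-1}(A,g)$ has $L^1(\mu)$-DMO.

The best result I know for (1.1) is due to Dong and Jeon [DJ, Theorems 1.2 and 3.1], who treat elliptic and parabolic systems. In the elliptic case they require only *partial* DMO of $f=D_y^{k-1}(A,g)$:
$$\int_0^1\sup_z o_f(z,r)\,\frac{dr}r<\infty,\qquad o_f(z,r)=\inf_{f_0=f_0(t)}\langle|f-f_0|\rangle_{Q_r(z)}.\tag{1.3}$$

In another direction, Maz'ya and McOwen [MM1, MM2] study scalar, uniformly elliptic equations whose coefficients are square-Dini continuous at one point. They obtain differentiability there when an associated ODE has suitable stability properties. They obtain $C^1$ regularity nearby under an additional Dini-type condition away from that point [MM3]. Their results and ours do not contain each other.

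### New results

Let $\mathcal T(z,r)$ be the set of Lipschitz functions $\phi$ on $\{t>0\}$ that vanish outside $Q_r(z)$ and satisfy
$$|\nabla\phi|\le 1/r,\qquad\int\phi(y,t)\,dy=0\ \text{ for every }t.$$
Define the *weak* and the *strong* oscillation by
$$\kappa_f(z,r)=\sup_{\phi\in\mathcal T(z,r)}\big|\langle f\phi\rangle_{Q_r(z)}\big|,\qquad \eta_f(z,r)=\inf_{f_0=f_0(t)}\|f-f_0\|_{Q_r(z)}.$$
In $\kappa_f$ the absolute value is outside the integral, so rapid oscillations cancel. Every $\phi\in\mathcal T(z,r)$ has $|\phi|\le1$. Using this, and comparing $f$ with its mean in $y$, we get
$$\kappa_f\le o_f\le\eta_f,\qquad \eta_f^2\le4\|f\|_\infty\,o_f.\tag{1.4}$$
We write $\kappa_f(r)$ and $\eta_f(r)$ for the suprema over all cubes $Q_r(z)$ contained in the domain under consideration.

Split $\xi=(\xi',\xi_n)$ and, accordingly, $A=\begin{pmatrix}a&b\\c&d\end{pmatrix}$. The relation $V=A\xi+g$ is equivalent to $(V',\xi_n)=\hat A(\xi',V_n)+\hat g$, where
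$$\hat A=\begin{pmatrix}a-bd^{-1}c&bd^{-1}\\-d^{-1}c&d^{-1}\end{pmatrix},\qquad \hat g=(g'-bd^{-1}g_n,\,-d^{-1}g_n).$$
For a solution $u$ put
$$F=\big(\nabla_yu,\ (A\nabla u+g)_n\big).$$
Then $\partial_tu=(\hat AF+\hat g)_n$, so $|\nabla u|\le C(|F|+|g|)$.

**Theorem A.** *Let $k\ge1$, and if $k\ge2$ let $w=t^\alpha$. Let $u$ solve (1.1) in $Q_2$. Put*
$$\omega(r)=\begin{cases}\kappa_{(\hat A,\hat g)}(r)+\eta_{(\hat A,\hat g)}(r)^2,&k=1,\\[2pt] \kappa_{D_y^{k-1}(A,g)}(r),&k\ge2,\end{cases}$$
*and assume*
$$\|u\|_{L^2(Q_2,\mu)}+\|(A,g)\|_{W^{k-1,\infty}(Q_2)}+\int_0^1\omega(r)\frac{dr}r\le L.$$
*Fix $\beta\in(0,1)$ and define the modulus of continuity*
$$\sigma(r)=r^\beta+\int_0^1\min\{1,(r/s)^\beta\}\,\omega(s)\frac{ds}s.\tag{1.5}$$
*The following hold with $C=C(n,m,\lambda,k,\beta,L)$.*

1. *$\|u\|_{W^{k,\infty}(Q_1)}\le C$. The function $D_y^{k-1}F$ has modulus of continuity $C\sigma$ on $\overline{Q_1}$, and $F_n=0$ on $\{t=0\}$.*
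2. *If $D^{k-1}(A,g)$ has any modulus of continuity $\sigma_0$, then $u\in C^k(\overline{Q_1})$, and $D^ku$ has modulus $C(\sigma+\sigma_0)$.*
3. *The solution inherits the hypothesis. On $Q_1$,*
$$\int_0^1(\kappa_F+\eta_F^2)\frac{dr}r\le C\ \text{ if }k=1,\qquad\int_0^1\kappa_{D_y^{k-1}F}\,\frac{dr}r\le C\ \text{ if }k\ge2.$$

Estimates homogeneous in $(u,g)$ follow by multiplying $(u,g)$ by a constant. The term $\sigma_0$ is unavoidable: take $A=I$, $u=u(t)$ and $g=-\nabla u$. Part 3 has no analogue in [DJV] under $L^1$-DMO hypotheses; §4.3 there passes to $L^2$-DMO for this reason.

The theorem rests on a pointwise estimate that needs no continuity or smallness of $A$.

**Theorem B.** *Let $u$ solve (1.1) in $Q_R(z)$. With all oscillations evaluated at $(z,s)$, for $0<r\le R/2$,*
$$\|F\|_{Q_r(z)}\le C\exp\Big(C\int_r^R(\kappa_{\hat A}+\eta_{\hat A}^2)\frac{ds}s\Big)\Big[\|F\|_{Q_R(z)}+\int_r^R\kappa_{\hat g}\frac{ds}s+\Big(\int_r^R\eta_{\hat g}^2\frac{ds}s\Big)^{1/2}\Big],$$
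*where $C=C(n,m,\lambda)$. The last term in the bracket may be replaced by $\|g\|_\infty\big(1+\int_r^R\eta_{\hat A}\,ds/s\big)$.*

The hypothesis can be checked directly on $A$ and $g$. Let $\Delta_j$, $j\ge0$, be the Littlewood–Paley operators on $\mathbb R^n$. Recall that $f\in B^0_{\infty,1}$ means $\sum_j\|\Delta_jf\|_\infty<\infty$, and that such functions are continuous. Conditions involving $\Delta_j$ refer to some extension to $\mathbb R^n$.

**Proposition C.** *Let $A,g\in W^{k-1,\infty}(Q_2)$ and $f=D_y^{k-1}(A,g)$. Then $\int_0^1\omega\,dr/r<\infty$ in each of the following cases.*

- (a) *$f$ satisfies (1.3).*
- (b) *$k\ge2$ and $f\in B^0_{\infty,1}$.*
- (c) *$k=1$, $f\in B^0_{\infty,1}$, and $\int_0^1\sup_z\|f-\langle f\rangle_{Q_r(z)}\|_{Q_r(z)}^2\,dr/r<\infty$.*
- (d) *$k=1$ and $\|\Delta_jf\|_\infty\le\varepsilon_j$ for a nonincreasing summable sequence $(\varepsilon_j)$.*

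By (a), Theorem A covers the hypotheses of [DJV, Theorem 1.4] and of the elliptic case of [DJ]. The extension is strict. Consider $A=a(x)I$, where $c_0$ is large and
$$a(x)=c_0+\sum_{i=1}^n\sum_{j\ge1}j^{-\gamma}\cos(2^jx_i).\tag{1.6}$$
Condition (1.3) forces $\gamma>3/2$ (see §6). Theorem A gives $C^1$ regularity for all $\gamma>1$, which is the whole range in which $a$ is bounded. Integrating each series $k-1$ times gives such an example for every $k$. To my knowledge, Theorem A is new even for $w=1$.

**Theorem D (optimality).** *Let $\varrho$ be a concave modulus of continuity. In each case below there is a symmetric, uniformly elliptic matrix field $a$ on $\mathbb R^2$ with modulus $C\varrho$, and a solution $u\in H^1_{\rm loc}$ of $\operatorname{div}(a\nabla u)=0$ whose gradient is unbounded near $0$.*

- (a) *If $\int_0^1\varrho^2\,dr/r=\infty$, one can take $a\in B^0_{\infty,1}$.*
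- (b) *If $\int_0^1\varrho\,dr/r=\infty$, one can take $a$ square-Dini continuous.*

*For $n\ge3$ and every weight $w$, the matrix $A=\operatorname{diag}(a(y_1,y_2),I)$ gives a non-Lipschitz solution of (1.1) with $g=0$. Here $\kappa_{\hat A}$ is Dini in case (a), and $\eta_{\hat A}^2$ is Dini in case (b).*

Thus, for coefficients in $B^0_{\infty,1}$, a modulus $\varrho$ guarantees $C^1$ regularity **if and only if** it is square-Dini. Part (b) is a variant of known examples [JMV, MM3] and is included for completeness.

**Method and credit.** We follow two excess quantities across scales. The $L^2$ excess is only square-summable. An excess measured in a negative norm is summable, and it alone controls the drift of the gradient.

The variable $F$ and the comparison with layered coefficients come from the theory of laminates [CKV, D, DP]. The transform $\hat A$ is used in [AAM]. Weak norms of gradients and fluxes are standard in homogenization [AKM]. A splitting into a linear term and a square-Dini error appears in [MM1].

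## 2. Preliminaries

Constants depend on $n,m,\lambda$, and on $\beta,k,L$ once these are fixed. A matrix field is *elliptic* if it satisfies the first two conditions of (1.2) with a constant depending only on $\lambda$.

**The weight.** By (1.2), $(s/t)^{1/\lambda}\le w(s)/w(t)\le(s/t)^{\lambda-1}$ for $s<t$. Hence $\mu$ is doubling, and
$$W(t):=\int_0^tw\approx tw(t),\qquad \int_s^tw\le C(t-s)w(t).\tag{2.1}$$
Condition (1.2) is invariant under $w\mapsto cw(r\,\cdot)$, so we may rescale freely.

**Pairs.** A *pair* in a cube $Q$ consists of fields
$$F=(\nabla_yu,V_n),\qquad G=(V',\partial_tu),$$
where $u\in H^1(Q)$, $V\in L^2(Q,\mu)$, and $\int V\cdot\nabla\varphi\,d\mu=0$ for all $\varphi\in H^1_\circ(Q)$. It is a *zero pair* if $u\in H^1_\circ(Q)$. Pairs form a linear space that does not depend on any coefficients. They satisfy
$$\partial_tF'=\nabla_yG_n,\qquad\partial_t(wF_n)=-w\operatorname{div}_yG'.\tag{2.2}$$
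If $Q$ has a face in $\{t=0\}$, test functions that do not vanish on this face give
$$w(t)F_n(\cdot,t)=-\int_0^tw(s)\operatorname{div}_yG'(\cdot,s)\,ds.\tag{2.3}$$

Equation (1.1) says exactly that $G=\hat AF+\hat g$. Since $G\cdot F=V\cdot\nabla u$, the matrix $\hat A$ is elliptic. The map $(A,g)\mapsto(\hat A,\hat g)$ is an involution. Hence, for any elliptic $B$, the relation $G=BF+H$ is a system of the form (1.1), and Caccioppoli's inequality applies to it. We use three further facts.

*Solvability.* By Lax–Milgram, for $H\in L^2(Q,\mu)$ there is a unique zero pair with $G=BF+H$. It satisfies $\|F\|_Q\le C\|H\|_Q$.

*Duality.* Let $J(\xi',\xi_n)=(\xi',-\xi_n)$. If two zero pairs satisfy $G=BF+H$ and $G^*=JB^TJF^*+J\phi$, then
$$\int_QF\cdot\phi\,d\mu=\int_QH\cdot JF^*\,d\mu.\tag{2.4}$$
Indeed,
$$H\cdot JF^*-F\cdot\phi=G\cdot JF^*-F\cdot JG^*=V\cdot\nabla u^*-V^*\cdot\nabla u,$$
and the last expression has integral zero.

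*Meyers' estimate.* There is $p>2$ such that every pair in $Q_r(z)$ with $G=BF$ satisfies
$$\langle|F|^p\rangle_{Q_{r/2}(z)}^{1/p}\le C\|F\|_{Q_r(z)}.\tag{2.5}$$
The standard proof applies, as follows. By (2.1), $\int_I|v-v(b)|w\le C|I|\int_I|v'|w$ on each interval $I=(a,b)$. With the Poincaré inequality in $y$, this gives the $L^1(\mu)$ Poincaré inequality on cubes. As $\mu$ is doubling, an $L^q$–$L^2$ Sobolev–Poincaré inequality follows for some $q<2$ [HK, Theorem 5.1]. Caccioppoli's inequality then gives $\|F\|_{Q_s(x)}\le C\langle|F|^q\rangle_{Q_{10s}(x)}^{1/q}$ whenever $Q_{10s}(x)\subset Q_r(z)$. Gehring's lemma for doubling measures [ZG] raises the exponent on the left, which yields (2.5).

**A weak norm.** Fix an integer $i_0\ge1+1/\lambda$ and put $M=i_0+n+2$. Let $\mathcal S(z,r)$ be the set of measurable fields $\phi$ on $\{t>0\}$ that vanish outside $Q_r(z)$, are $C^M$ in $y$, and satisfy $r^l|D_y^l\phi|\le1$ for $0\le l\le M$. Define
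$$\|f\|_{*,Q_r(z)}=\sup_{\phi\in\mathcal S(z,r)}\langle f\cdot\phi\rangle_{Q_r(z)}\le\|f\|_{Q_r(z)}.$$

We use the following monotonicity without comment. If $Q_r(z)\subset Q_s(z')$, then each of $\|f\|$, $\|f\|_*$, $\kappa_f$, $\eta_f$, $o_f$ on the smaller cube is at most a constant, depending on $s/r$, times its value on the larger cube. This follows from doubling.

**Elementary fields.** Let $\mathcal P(z,r)$ be the space of fields
$$P(t)=\big(p,\ q\,w(t_z)/w(t)\big)\quad\text{if }2r\le t_z,\qquad P=(p,0)\quad\text{if }2r>t_z,$$
with constant $p,q$. In the second case we set $q=0$. Write $|P|=|(p,q)|$. These spaces grow as $r$ decreases, and
$$|P(t)|+r|\partial_tP(t)|\le C|P|\ \text{ in }Q_r(z),\qquad |P|\le C\|P\|_{*,Q_r(z)}.\tag{2.6}$$
For the last inequality, test with $(p,q)$ times a nonnegative bump. The same inequality holds for any constant field.

For $P\in\mathcal P(z,r)$ and any bounded $\Gamma=\Gamma(t)$, the fields $(P,\Gamma)$ form a pair in $Q_r(z)$. To see this, take $u=py+\int^t\Gamma_n$ and $V=(\Gamma',P_n)$.

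## 3. Coefficients depending only on $t$

Let $B_0=B_0(t)$ be elliptic and measurable. The first lemma is a version of [DP, Proposition 4.4] for our weights.

**Lemma 1.** *Let $(F,G)$ be a pair in $Q_r(z)$ with $G=B_0F+\psi$, where $r^l|D_y^l\psi|\le\Psi$ for $l\le M$. Then*
$$|F|+r|\nabla F|+\frac rt|F_n|\le C(\|F\|_{Q_r(z)}+\Psi)\quad\text{in }Q_{r/2}(z).\tag{3.1}$$
*If $\psi=0$ and $s\le r/2$, there is $P\in\mathcal P(z,s)$ with*
$$|F-P|\le C(s/r)\|F\|_{Q_r(z)}\quad\text{in }Q_s(z).\tag{3.2}$$

*Proof.* To prove (3.1) near $x=(y,t)\in Q_{r/2}(z)$, use the cube $Q_{r/16}(x)$ if $t\ge r/8$, and $Q_{r/4}((y,0))$ otherwise. After rescaling we may therefore assume that $r=1$, that $\|F\|_{Q_1(z)}+\Psi\le1$, and that one of the following holds:

- (I) $t_z\ge2$ and $w\approx1$ on the cube;
- (II) $z=0$ and $w(1)=1$.

Write $Q_{3/4}(z)=Y\times I$ and $f_l(t)=1+\|F(\cdot,t)\|_{H^l(Y)}$. Caccioppoli's inequality for successive difference quotients in $y$ gives $\int_If_M^2w\,dt\le C$. Also $\|G(\cdot,t)\|_{H^l(Y)}\le Cf_l(t)$ for $l\le M$.

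In case (I), (2.2) bounds $F'$ and $wF_n$ in $H^1(I;H^{M-1}(Y))$. So $f_{M-1}\le C$.

In case (II), the same argument gives $f_{M-1}\le C$ on $(1/2,3/4)$. Then (2.2) and (2.3) give, for $1\le l\le M$,
$$f_{l-1}(t)\le C+C\int_t^{3/4}f_l\,ds+\frac C{w(t)}\int_0^tf_l\,w\,ds.\tag{3.3}$$
For $t\le s\le1$ we have $1/w(s)\le C/W(t)$. So Cauchy–Schwarz in (3.3) yields $f_{M-1}\le CW^{-1/2}$.

Let $\epsilon=1/(2i_0)$. Since $W(t)\ge ct^{i_0}$ on $(0,1)$, we have $t^{1/2}\le CW(t)^\epsilon$. Suppose $f_l\le CW^{-\gamma}$ with $\epsilon\le\gamma\le1/2$. Then (3.3) and (2.1) give
$$f_{l-1}(t)\le C+CW(t)^{\epsilon-\gamma}\int_t^1s^{-1/2}ds+CtW(t)^{-\gamma}\le CW(t)^{\epsilon-\gamma}.$$
After $i_0$ steps we obtain $f_{n+1}\le C$.

In both cases, Sobolev embedding in $y$ now bounds $F$, $\nabla_yF$ and $\nabla_yG$. The bound $|F_n|\le Ct$ is trivial in case (I), and follows from (2.3) in case (II). Finally, (2.2) and $|w'/w|\le C/t$ bound $\partial_tF$. This proves (3.1).

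For (3.2), if $2s>t_z$, take $P=(F'(z),0)$ and use $t<3s$ on $Q_s(z)$. Otherwise take $(p,q)=F(z)$. By (3.1),
$$|q|\,|w(t_z)/w(t)-1|\le C|q|s/t_z\le C(s/r)\|F\|_{Q_r(z)}.\qquad\blacksquare$$

**Lemma 2.** *If a pair in $Q_r(z)$ satisfies $G=B_0F$, then $\|F\|_{Q_{r/2}(z)}\le C\|F\|_{*,Q_r(z)}$.*

*Proof.* Normalize $r=1$ and $\mu(Q_1(z))=1$, and let $S(\rho)=\int_{Q_\rho(z)}|F|^2d\mu$. Take $1/2\le\rho<\rho+\delta\le1$. Lemma 1 on cubes of radius $\delta/2$, together with doubling, gives a fixed $D\ge1$ such that
$$T:=\sup_{Q_{\rho+\delta/2}(z)}(|F|+|\nabla F|)\quad\text{satisfies}\quad T^2\le C\delta^{-D}S(\rho+\delta).$$
Let a subscript $\epsilon\le\delta/2$ denote mollification in $y$ with an even kernel. This operation is symmetric in $L^2(\mu)$, so
$$\begin{aligned}S(\rho)&=\int_{Q_\rho(z)}(F-F_\epsilon)\cdot F\,d\mu+\int F\cdot(1_{Q_\rho(z)}F)_\epsilon\,d\mu\\&\le C\epsilon T^2+C\epsilon^{-M}T\|F\|_{*,Q_1(z)}\\&\le C\epsilon T^2+C\epsilon^{-2M-1}\|F\|_{*,Q_1(z)}^2.\end{aligned}$$
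Choosing $\epsilon=c\delta^D$ with $c$ small, we get
$$S(\rho)\le\tfrac12S(\rho+\delta)+C\delta^{-D(2M+1)}\|F\|_{*,Q_1(z)}^2.$$
The standard absorption lemma [G, Lemma 6.1] gives $S(1/2)\le C\|F\|_{*,Q_1(z)}^2$. ∎

## 4. The two excess quantities

Let $(F,G)$ be a pair in $Q_R(z)$ with $G=BF+h$, where $B$ is elliptic and $h$ is bounded. For $\theta\le1/16$, let $r_j=\theta^jR/2$ and $Q^j=Q_{r_j}(z)$. Define
$$N_j=\min_{P\in\mathcal P(z,r_j)}\|F-P\|_{*,Q^j},\qquad E_j=\min_{P\in\mathcal P(z,r_j)}\|F-P\|_{Q^j}.$$
Let $P_j$, with parameters $(p_j,q_j)$, attain $N_j$. We have $N_j\le E_j$. By (2.6), the two minimizers therefore differ by at most $CE_j$. Hence, with constants independent of $\theta$,
$$\|F-P_j\|_{Q^j}\le CE_j,\qquad |P_j|+E_j\approx\|F\|_{Q^j}.\tag{4.1}$$
Write $\kappa_j,\eta_j$ for the oscillations of $B$ on $Q^j$, and $\tilde\kappa_j,\tilde\eta_j$ for those of $h$. Note that $\eta_j\le C$.

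**Lemma 3.** *Given $\beta\in(0,1)$, there are $\theta\le1/16$ with $\tau:=\theta^\beta\le1/4$, and $K\ge1$, both depending only on $n,m,\lambda,\beta$, such that*
$$|P_{j+1}-P_j|\le KN_j,\tag{4.2}$$
$$N_{j+1}\le\tau N_j+K(\kappa_j|P_j|+\eta_jE_j+\tilde\kappa_j),\tag{4.3}$$
$$E_{j+1}\le(\tau+K\eta_j^2)E_j+K(\eta_j|P_j|+\tilde\eta_j).\tag{4.4}$$

*Proof.* In this proof $C$ is independent of $\theta$. Since $P_j\in\mathcal P(z,r_{j+1})$, minimality and (2.6) give
$$|P_{j+1}-P_j|\le C\|F-P_j\|_{*,Q^{j+1}}\le C_\theta N_j.$$
This is (4.2).

**Freezing the coefficients.** Write $r=r_j$, $Q=Q^j$ and $P=P_j$. Let $\zeta(y)\ge0$ be a standard bump of mass one, rescaled to $|y-y_z|<r$. Put $\bar f(t)=\int f(y,t)\zeta(y)\,dy$. This map is bounded on $L^2(Q,\mu)$ and fixes functions of $t$, so
$$\|f-\bar f\|_Q\le C\eta_f(z,r).\tag{4.5}$$
If $\phi$ is Lipschitz and vanishes outside $Q$, then $\phi-\zeta\int\phi\,dy$ has mean zero in $y$. Hence
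$$|\langle(f-\bar f)\phi\rangle_Q|=\Big|\Big\langle f\Big(\phi-\zeta\!\int\phi\,dy\Big)\Big\rangle_Q\Big|\le Cr\|\nabla\phi\|_\infty\,\kappa_f(z,r).\tag{4.6}$$

The matrix $\bar B(t)$ is elliptic. The fields $\tilde F=F-P$ and $\tilde G=G-\bar BP-\bar h$ form a pair, and
$$\tilde G=B\tilde F+H_1=\bar B\tilde F+H_1+H_2,$$
where
$$H_1=(B-\bar B)P+h-\bar h,\qquad H_2=(B-\bar B)\tilde F.$$

**Proof of (4.3).** Take a cutoff $\chi$ that equals $1$ on $Q_{r/4}(z)$, vanishes outside $Q_{r/2}(z)$, and has $|\nabla\chi|\le C/r$. Let $(F^e,G^e)$ be the zero pair in $Q$ with
$$G^e=\bar BF^e+\chi(H_1+H_2).$$

Given $\phi\in\mathcal S(z,r)$, let $(F^*,G^*)$ be the zero pair in $Q$ with $G^*=J\bar B^TJF^*+J\phi$. The energy estimate and Lemma 1 give $|F^*|+r|\nabla F^*|\le C$ in $Q_{r/2}(z)$. By (2.4),
$$\langle F^e\cdot\phi\rangle_Q=\langle H_1\cdot\chi JF^*\rangle_Q+\langle H_2\cdot\chi JF^*\rangle_Q.$$
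For the first term, apply (4.6) to the entries of $\chi JF^*\otimes P$ and of $\chi JF^*$. Their gradients are bounded by $C|P|/r$ and $C/r$ respectively. For the second term, use Cauchy–Schwarz, (4.5) and (4.1). This gives
$$\|F^e\|_{*,Q}\le Ce,\qquad e:=\kappa_j|P|+\tilde\kappa_j+\eta_jE_j.$$

The pair $(F^0,G^0)=(\tilde F-F^e,\tilde G-G^e)$ satisfies $G^0=\bar BF^0$ in $Q_{r/4}(z)$. By Lemma 2, $\|F^0\|_{Q_{r/8}(z)}\le C(N_j+e)$. By (3.2), some $P^0\in\mathcal P(z,\theta r)$ has $|F^0-P^0|\le C\theta(N_j+e)$ on $Q^{j+1}$. Therefore
$$N_{j+1}\le\|F-P-P^0\|_{*,Q^{j+1}}\le C\theta N_j+C_\theta e.\tag{4.7}$$

**Proof of (4.4).** Let $(F^1,G^1)$ be the zero pair in $Q$ with $G^1=BF^1+H_1$. Then $\|F^1\|_Q\le Ce'$, where $e'=\eta_j|P|+\tilde\eta_j$. The pair $(F^2,G^2)=(\tilde F-F^1,\tilde G-G^1)$ satisfies $G^2=BF^2$ and $\|F^2\|_Q\le C(E_j+e')$.

Let $(F^3,G^3)$ be the zero pair in $Q_{r/2}(z)$ with $G^3=\bar BF^3+(B-\bar B)F^2$. Hölder's inequality, (2.5), (4.5) and the boundedness of $B$ give
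$$\|F^3\|_{Q_{r/2}(z)}\le C\eta_j^\delta\|F^2\|_Q,\qquad\delta=1-2/p.$$
Since $G^2-G^3=\bar B(F^2-F^3)$, we may apply (3.2) to $F^2-F^3$ in $Q_{r/2}(z)$. We obtain
$$E_{j+1}\le(C\theta+C_\theta\eta_j^\delta)E_j+C_\theta e'.$$
By Young's inequality, $C_\theta\eta_j^\delta\le\theta+C_\theta'\eta_j^2$. Choose $\theta$ so small that $(C+1)\theta\le\theta^\beta\le1/4$, both here and in (4.7). This proves (4.3) and (4.4). ∎

### Proof of Theorem B

Take $B=\hat A$, $h=\hat g$ and $\beta=1/2$. Choose $\ell$ with $r_{\ell+1}<r\le r_\ell$, and put $\mathcal D=\sum_{j<\ell}(\kappa_j+\eta_j^2)$.

Let $X_j=|P_j|+2KN_j$ and $K_1=2K^2$. By (4.2) and (4.3),
$$X_{j+1}\le X_j+K_1(\kappa_jX_j+\eta_jE_j+\tilde\kappa_j).$$
To absorb the term $\eta_jE_j$, define
$$b_j=K_1\sum_{i=j}^{\ell-1}2^{j-i}\eta_i,\qquad\Lambda_j=X_j+b_jE_j\qquad(0\le j\le\ell).$$
For $j<\ell$ we have $b_j=K_1\eta_j+b_{j+1}/2$. In particular $\eta_j\le b_j$ and $b_{j+1}\le2b_j$. Adding $b_{j+1}$ times (4.4) to the inequality for $X_{j+1}$ gives
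$$\begin{aligned}\Lambda_{j+1}&\le\Lambda_j+K_1(\kappa_jX_j+\tilde\kappa_j)+2Kb_j(\eta_j^2E_j+\eta_jX_j+\tilde\eta_j)\\&\le\big(1+C(\kappa_j+b_j^2)\big)\Lambda_j+C(\tilde\kappa_j+b_j\tilde\eta_j).\end{aligned}$$

With all sums over $j<\ell$, Young's convolution inequality gives $\sum b_j^2\le C\sum\eta_j^2$ and $\sum b_j\le C\sum\eta_j$. Also $b_0\le C$, so $\Lambda_0\le C\|F\|_{Q_R(z)}$. Iterating,
$$\max_{j\le\ell}X_j\le Ce^{C\mathcal D}\Big(\|F\|_{Q_R(z)}+\sum\tilde\kappa_j+\sum b_j\tilde\eta_j\Big).$$
Since $\tau+K\eta_j^2\le\frac12e^{2K\eta_j^2}$, iterating (4.4) gives
$$E_\ell\le Ce^{C\mathcal D}\Big(E_0+\max_{j<\ell}X_j+\max_{j<\ell}\tilde\eta_j\Big).$$
The quantity $\sum b_j\tilde\eta_j+\max\tilde\eta_j$ is bounded by each of
$$C(1+\mathcal D^{1/2})\Big(\sum\tilde\eta_j^2\Big)^{1/2}\qquad\text{and}\qquad C\|g\|_\infty\Big(1+\sum\eta_j\Big).$$

By (4.1), $\|F\|_{Q_r(z)}\le C(X_\ell+E_\ell)$. Finally, each oscillation at radius $r_j$ is at most $C$ times its value at any radius in $[r_j,2r_j]$. These intervals are disjoint and lie in $[r,R]$. So the sums are bounded by the stated integrals. ∎

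## 5. Proof of Theorem A

**Proposition 4.** *Let $1\le a'<a\le2$. Let $(F,G)$ be a pair in $Q_a$ with $G=BF+h$, where $B$ is elliptic. Suppose that on $Q_a$, for $0<r\le1$, either*
$$\text{(i)}\ \ \kappa_B+\kappa_h+\eta_B^2+\eta_h^2\le\omega,\qquad\text{or}\qquad\text{(ii)}\ \ \eta_B+\kappa_h\le\omega,$$
*and that $\|F\|_{Q_a}+\|h\|_\infty+\int_0^1\omega\,dr/r\le L$. Define $\sigma$ by (1.5).*

*Then, on $\overline{Q_{a'}}$, we have $|F|\le C$, $F$ has modulus $C\sigma$, $F_n=0$ at $t=0$, and $\int_0^1\kappa_F\,dr/r\le C$. In case (i), also $\int_0^1\eta_F^2\,dr/r\le C$. The constants may depend on $a-a'$.*

*Proof.* Let $R=(a-a')/2$, and apply §4 at every centre $z\in\overline{Q_{a'+R}}$. Theorem B, in its first form in case (i) and its second form in case (ii), gives $\|F\|_{Q_r(z)}\le C$ for all $r\le R/2$. So $F$ is bounded in $Q_{a'+R}$, and $|P_j|+E_j\le C$.

**Step 1: summability of the weak excess.** Let $\omega_j=\int_{r_j}^{2r_j}\omega\,ds/s$. Put $Z_j=\sup_z(N_j+E_j^2)$ in case (i), and $Z_j=\sup_zN_j$ in case (ii). We claim that
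$$Z_{j+1}\le\tau Z_j+C\omega_j.$$
In case (ii) this follows at once from (4.3). In case (i), (4.4) gives
$$E_{j+1}^2\le2\tau^2E_j^2+C\omega_j\le\tfrac\tau2E_j^2+C\omega_j,$$
and in (4.3) we use $K\eta_jE_j\le\frac\tau2E_j^2+C\omega_j$. Adding the two inequalities proves the claim.

Thus $Z_j\le C(\tau^j+\sum_{i<j}\tau^{j-i}\omega_i)$. Since $\theta<\tau$ and $\tau^{j-i}=(r_j/r_i)^\beta$, summing geometric series gives
$$\sum_{i\ge j}Z_i+\sum_{i<j}\theta^{j-i}Z_i\le C\sigma(r_j).\tag{5.1}$$

**Step 2: continuity.** By (4.2) and (5.1), the parameters $(p_j,q_j)$ converge to a limit $\Pi(z)$, and $|\Pi(z)-(p_j,q_j)|\le C\sigma(r_j)$.

We next show that $|P_j(t)-(p_j,q_j)|\le C\sigma(r_j)$ on $Q_{r_j}(z)$. The left side vanishes if $2r_j>t_z$. Otherwise it is at most $C|q_j|r_j/t_z$. Let $j_0\le j$ be the first index with $2r_{j_0}\le t_z$. If $j_0=0$, the bound is $Cr_j$. If $j_0\ge1$, then $q_{j_0-1}=0$, and $t_z\ge2\theta r_i$ for $i\ge j_0-1$. So (4.2) gives
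$$|q_j|\frac{r_j}{t_z}\le C\sum_{i=j_0-1}^{j-1}\theta^{j-i}Z_i\le C\sigma(r_j).$$
Combining these bounds with $N_j\le Z_j$, we obtain
$$\|F-\Pi(z)\|_{*,Q_{r_j}(z)}\le C\sigma(r_j).\tag{5.2}$$

Since $\sigma(r)\to0$ as $r\to0$, it follows that $\Pi=F$ at Lebesgue points. If $|z-z'|_\infty\le r_j/2$, restrict (5.2) for $z$ and for $z'$ to $Q_{r_j/2}(z)$. This gives $|\Pi(z)-\Pi(z')|\le C\sigma(r_j)$. As $\sigma$ is nondecreasing and $\sigma(Tr)\le T^\beta\sigma(r)$ for $T\ge1$, the function $F$ has modulus $C\sigma$. If $t_z=0$, then all $q_j$ vanish, so $F_n(z)=0$.

**Step 3: the oscillations of $F$.** We have $\eta_F(z,r_j)\le E_j$. So the bound on $\eta_F$ in case (i) follows from $\sum Z_j\le C$.

To bound $\kappa_F$, let $z\in\overline{Q_{a'}}$, $j\ge1$ and $\phi\in\mathcal T(z,r_j)$. Let $\varphi$ be a radial mollifier in $y$, supported in the unit ball, and let $\varphi_s$ denote its $L^1$-normalized dilation. The function $\varphi_\theta-\varphi$ is radial with mean zero. Hence it equals $\operatorname{div}_y\nabla_y\psi$ for a smooth $\psi$ supported in the unit ball. With convolutions in $y$,
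$$\phi=\phi*\varphi_{r_j}+\sum_{i\ge j}\operatorname{div}_y\Phi_i,\qquad\Phi_i=r_i^2\,\psi_{r_i}*\nabla_y\phi.$$
The series converges uniformly, all terms vanish outside $Q_{2r_j}(z)$, and $|D_y^l\Phi_i|\le C_lr_i^{2-l}/r_j$.

The first term has mean zero in $y$, so it annihilates elementary fields. It is a bounded multiple of a test function in $\mathcal S(z,r_{j-1})$. It therefore contributes at most $CZ_{j-1}$ to $|\langle F\phi\rangle_{Q_{r_j}(z)}|$.

For the $i$-th term, take a smooth partition of unity $(\zeta_\nu)$ on $Q_{2r_j}(z)$ at scale $r_i$, subordinate to boundedly overlapping cubes $Q_{r_i}(z_\nu)$ with $z_\nu\in Q_{2r_j}(z)$. Each $\operatorname{div}_y(\zeta_\nu\Phi_i)$ has mean zero in $y$, and is $C\theta^{i-j}$ times a test function in $\mathcal S(z_\nu,r_i)$. Summing over $\nu$ and using doubling, this term contributes at most $C\theta^{i-j}Z_i$. Hence
$$\kappa_F(z,r_j)\le C\sum_{i\ge j-1}\theta^{i-j}Z_i.$$
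The right side is independent of $z$ and summable in $j$. Monotonicity of the oscillations and boundedness of $F$ give the integral bound. ∎

**Theorem A for $k=1$.** Caccioppoli's inequality bounds $\|F\|_{Q_{3/2}}$. Apply Proposition 4(i) with $B=\hat A$ and $h=\hat g$, and use $\partial_tu=(BF+h)_n$.

**Theorem A for $k\ge2$.** Now $B=\hat A$ and $h=\hat g$ belong to $W^{k-1,\infty}$, so $\eta_B(r)\le Cr$. We work on finitely many shrinking cubes between $Q_2$ and $Q_1$.

*Tangential derivatives.* Let $|\gamma|\le k-1$. By difference quotients and Caccioppoli's inequality, $(D_y^\gamma F,D_y^\gamma G)$ is a pair with bounded $L^2(\mu)$ norm. It satisfies $D_y^\gamma G=BD_y^\gamma F+h_\gamma$, where
$$h_\gamma=D_y^\gamma h+\sum_{0\ne\gamma'\le\gamma}\binom\gamma{\gamma'}D_y^{\gamma'}B\;D_y^{\gamma-\gamma'}F.$$

We claim that for $|\gamma|\le k-2$, the field $D_y^\gamma F$ is Hölder continuous with every exponent below $1$. Indeed, if this holds at lower orders, then it holds for $h_\gamma$. Proposition 4(ii) then applies with $Cr^{\beta'}$ in place of $\omega$, for every $\beta'<1$. The claim follows by induction.

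Now let $|\gamma|=k-1$ and fix $\beta'\in(\beta,1)$. By the chain rule, each entry of $h_\gamma$ is a sum of products $f_1f_2$, where $f_1$ is $1$ or an entry of $D_y^\gamma(A,g)$, and $f_2\in C^{0,\beta'}$. Freezing $f_2$ at $z$ gives
$$\kappa_{f_1f_2}(z,r)\le C\kappa_{f_1}(z,r)+Cr^{\beta'}.$$
So Proposition 4(ii) applies with $C(\omega+r^{\beta'})$, whose modulus (1.5) is at most $C\sigma$. This proves the assertions about $D_y^{k-1}F$ in parts 1 and 3. The boundary condition $F_n=0$ comes from the case $\gamma=0$.

*Normal derivatives.* For $w=t^\alpha$, (2.2) and (2.3) give
$$\partial_tF'=\nabla_yG_n,\qquad\partial_tF_n=-\operatorname{div}_yG'+\alpha\int_0^1s^\alpha(\operatorname{div}_yG')(y,st)\,ds.\tag{5.3}$$
Consider derivatives of total order at most $k-1$. Suppose that those of $F$ containing at most $i$ differentiations in $t$ are bounded; we have proved this for $i=0$. Then the same holds for $G=BF+h$. Differentiating (5.3) gives the statement for $F$ with $i+1$ in place of $i$.

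Hence $F,G\in W^{k-1,\infty}(Q_1)$, which completes part 1. In particular, their derivatives of order at most $k-2$ are Lipschitz. The operators $f\mapsto\int_0^1s^{\alpha+i}f(y,st)\,ds$ preserve moduli of continuity up to a constant factor. So the same induction shows that all derivatives of $F$ and $G$ of order $k-1$ have modulus $C(\sigma+\sigma_0)$. This proves part 2. ∎

## 6. Proof of Proposition C, and the example

The map $\Phi:(A,g)\mapsto(\hat A,\hat g)$ is smooth near the compact convex set of values allowed by (1.2) and the bound on $g$.

**(a)** For $k\ge2$, use (1.4). For $k=1$, compare $\Phi(f)$ with $\Phi$ of the $y$-mean of $f$. This gives $o_{\Phi(f)}\le Co_f$, and (1.4) applies again.

**(b)** We prove that, for any $f$,
$$\int_0^1\kappa_f(r)\frac{dr}r\le C\sum_j\|\Delta_jf\|_\infty.\tag{6.1}$$
Given $\phi\in\mathcal T(z,r)$, let $\Theta=\phi w/\mu(Q_r(z))$, extended by zero to $\mathbb R^n$. Then $\int\Theta=0$, $\|\Theta\|_{L^1}\le1$, and
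$$\|\Theta(\cdot+v)-\Theta\|_{L^1}\le C(|v|/r)^\lambda.\tag{6.2}$$
To check (6.2), rescale to $r=1$ and assume $|v|\le1$. If $t_z\ge2$, then $\Theta$ is Lipschitz with a uniform constant. Otherwise $|\Theta|\le Ct^{\lambda-1}$ and $|\nabla\Theta|\le Ct^{\lambda-2}$ for $t>0$, and we split the integral at $t=2|v|$.

Bernstein's inequality and $\int\Theta=0$ give $|\int\Theta\,\Delta_jf|\le C2^jr\|\Delta_jf\|_\infty$. For $j\ge1$, write $\Delta_j=\tilde\Delta_j\Delta_j$, where $\tilde\Delta_j$ has an even Schwartz kernel of mean zero at scale $2^{-j}$. By (6.2), $\|\tilde\Delta_j\Theta\|_{L^1}\le C(2^jr)^{-\lambda}$. Hence, for $r\le1$,
$$\kappa_f(r)\le C\sum_j\min\{2^jr,(2^jr)^{-\lambda}\}\|\Delta_jf\|_\infty.$$
Integrating in $r$ gives (6.1).

**(c)** On a cube $Q$, let $c=\langle f\rangle_Q$. Taylor's formula gives $\Phi(f)=\Phi(c)+D\Phi(c)(f-c)+O(|f-c|^2)$. Therefore
$$\kappa_{\Phi(f)}+\eta_{\Phi(f)}^2\le C\big(\kappa_f+\|f-c\|_Q^2\big),$$
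and (6.1) completes the proof.

**(d)** Let $2^{-j-1}<r\le2^{-j}$. On a cube of radius $r$, the sum $\sum_{i\le j}\Delta_if$ oscillates by at most $C\sum_{i\le j}2^{i-j}\varepsilon_i$.

By the classical embedding $\dot B^0_{\infty,2}\subset BMO$, the remaining sum has $BMO$ seminorm at most $C(\sum_{i>j}\varepsilon_i^2)^{1/2}$. The power bounds in §2 show that $w$ satisfies a reverse Hölder inequality on cubes. By John–Nirenberg, the same bound therefore holds for the $L^2(\mu)$ mean oscillation.

So the integral in (c) is at most $C\sum(1+j)\varepsilon_j^2$. This is finite, because $(1+j)\varepsilon_j$ is bounded for a nonincreasing summable sequence. ∎

**Example (1.6).** For $\gamma>1$, case (d) applies. Let $v(s)=\sum_ii^{-\gamma}\cos(2^is)$ and $r=\pi2^{-j}$. Averaging in the other tangential variables gives
$$o_a(0,r)\ge\inf_c\frac1{2r}\int_{-r}^r|v-c|\,ds.$$
On $(-r,r)$, the terms with $i<j$ oscillate by at most $Cj^{-\gamma}$ in total. The sum over $i\ge j$ has mean zero. Its $L^1$ mean is at least $cj^{1/2-\gamma}$, because the $L^1$ and $L^2$ norms of a lacunary series are comparable [Z, Ch. V, §8]. Thus $o_a(0,r)\ge cj^{1/2-\gamma}$ for large $j$, and (1.3) fails for $\gamma\le3/2$.

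## 7. Proof of Theorem D

Use polar coordinates $(r,\vartheta)$ in $\mathbb R^2$, with unit vectors $e_r,e_\vartheta$. Let $\rho_i=2^{-2^i}$, so that $\rho_i/\rho_{i+1}=2^{2^i}$ is an integer.

### Part (a)

**The coefficients.** For $i\ge2$ set
$$\epsilon_i=\min\{\varrho(\rho_{i+1}),2^{-i/2}\},\qquad b_i(r)=\epsilon_i\sin(2\pi r/\rho_{i+1})\,1_{[\rho_{i+1},\rho_i]}(r).$$
Let $b=\sum b_i$, $S=e_r\otimes e_\vartheta+e_\vartheta\otimes e_r$ and $a=I+bS$. Since $|b|\le1/2$, the matrix $a$ is uniformly elliptic.

The field $a_i=b_iS$ is bounded by $C\epsilon_i$ and has Lipschitz constant at most $C\epsilon_i/\rho_{i+1}$. By concavity of $\varrho$, it has modulus $C\varrho$. At each point at most one $a_i$ is nonzero, so $a$ also has modulus $C\varrho$.

Each entry $b_iS_{pq}$ is the divergence of the vector field $S_{pq}\,e_r\,r^{-1}\int_0^rs\,b_i(s)\,ds$. Integration by parts bounds this field by $C\epsilon_i\rho_{i+1}$. Together with the Lipschitz bound, this gives
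$$\|\Delta_ja_i\|_\infty\le C\epsilon_i\min\{2^j\rho_{i+1},(2^j\rho_{i+1})^{-1}\}.$$
As $\sum\epsilon_i<\infty$, we conclude that $a\in B^0_{\infty,1}$.

On the other hand, $\int_0^1\varrho^2\,dr/r=\infty$ and the monotonicity of $\varrho$ imply $\sum2^i\varrho(\rho_{i+1})^2=\infty$. Hence
$$\int_0^1b^2\frac{dr}r\ge c\sum2^i\epsilon_i^2=c\sum\min\{2^i\varrho(\rho_{i+1})^2,1\}=\infty.\tag{7.1}$$

**The solution.** Consider the ODE
$$r\nu'=1-b^2-\nu^2.$$
The interval $[1/2,1]$ is invariant as $r$ increases. Taking a subsequential limit of the solutions with $\nu(\delta)=1$ as $\delta\to0$, we obtain a solution $\nu:(0,\infty)\to[1/2,1]$. Define
$$R(r)=\exp\int_1^r\nu\frac{ds}s,\qquad\varphi=\vartheta-\int_1^rb\frac{ds}s,\qquad u=R\cos\varphi.$$
Then $r(rR')'=(1-b^2)R$. The flux $V=a\nabla u$ has polar components
$$V_r=R'\cos\varphi,\qquad V_\vartheta=bR'\cos\varphi-(1-b^2)\frac Rr\sin\varphi.$$
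For $r>0$ it follows that
$$\partial_r(rV_r)+\partial_\vartheta V_\vartheta=\Big((rR')'-(1-b^2)\frac Rr\Big)\cos\varphi=0.$$
For $r\le1$ we have $R\le r^{1/2}$ and $|\nabla u|\le Cr^{-1/2}$. So $u\in H^1_{\rm loc}(\mathbb R^2)$, and the equation holds weakly across the origin.

Finally, $2(1-\nu)\ge1-\nu^2=b^2+r\nu'$. By (7.1),
$$\log\frac{R(r)}r=\int_r^1(1-\nu)\frac{ds}s\ge\frac12\int_r^1b^2\frac{ds}s-\frac14\longrightarrow\infty\quad\text{as }r\to0.$$
Since $u(0)=0$ and $\max_{|x|=r}u=R(r)$, the gradient of $u$ is unbounded near $0$.

### Part (b)

Let $\epsilon(r)=\min\{\varrho(r),1/\log(e^2/r)\}$ for $r\le1$, extended by a constant for $r\ge1$. This function is concave, at most $1/2$, and square-Dini. It is not Dini, because
$$\int_0^1\epsilon\,\frac{dr}r\ge c\sum\min\{2^i\varrho(\rho_{i+1}),1\}=\infty.$$
Put $\nu=1-\epsilon$, define $R$ from $\nu$ as above, and set
$$a=\nu^{-1}e_r\otimes e_r+\nu\,e_\vartheta\otimes e_\vartheta,\qquad u=R\cos\vartheta.$$
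We have $|a-I|+r|\nabla a|\le C\epsilon(r)$, so $a$ has modulus $C\epsilon$. The flux is $(R/r)(\cos\vartheta\,e_r-\nu\sin\vartheta\,e_\vartheta)$, which is divergence free because $rR'=\nu R$. As before, $u$ is an $H^1_{\rm loc}$ solution, and $R(r)/r=\exp\int_r^1\epsilon\,ds/s\to\infty$.

### The weighted problem

Let $n\ge3$ and $A=\operatorname{diag}(a(y_1,y_2),I)$. Then $\hat A=A$. The function $u(y_1,y_2)$ solves (1.1) with $g=0$ for every weight $w$, since its flux is tangential and divergence free in $y$. In case (a), the estimates above show that $A\in B^0_{\infty,1}(\mathbb R^n)$, so $\kappa_{\hat A}$ is Dini by (6.1). In case (b), $\eta_{\hat A}\le C\epsilon$, so $\eta_{\hat A}^2$ is Dini. ∎
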